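\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Om}{\Omega}
\newcommand{\rhof}{\varrho}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\m}[1]{\mathbf{#1}}

\begin{document}

\title{The Tightest Interference-Linear Surrogate:\\ A Proof from Two Elementary Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The interference-conjugate transform (ICT), recently introduced by Khan, is the largest lower bound on the rate $\log(1+a/b)$ that is affine in the interference $b$ with a given price, and only one price lets such a bound touch the rate at a given point. The existing proof solves a strictly convex minimization problem in $b$, and it obtains the uniqueness of the price from the envelope theorem. In this paper, we prove the same statements without differentiating or minimizing anything. The quadratic equation that defines the ICT says that a certain number is the geometric mean of two others. The arithmetic--geometric mean (AM--GM) inequality and $\log t\le t-1$ then give the bound in one line, the equality case of that line forces the price, and one substitution shows that no larger bound exists. The argument also identifies the ICT as closed-form fractional programming with one auxiliary variable maximized out, and it extends to multi-stream $\log\det$ rates, which the original paper leaves open.
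\end{abstract}

\section{Introduction}
\IEEEPARstart{M}{any} resource-allocation problems in wireless networks take the form of the weighted sum-rate maximization
\begin{equation}
\max_{\m x\in\mathcal X}\ \sum_i w_i\log\Big(1+\frac{a_i(\m x)}{b_i(\m x)}\Big),
\label{eq:wsr}
\end{equation}
where link $i$ receives signal power $a_i$ and interference-plus-noise power $b_i$. The weighted minimum mean-squared error algorithm \cite{Shi11}, closed-form fractional programming (FP) \cite{ShenYuI,ShenYuII} and surrogate-enhanced FP \cite{Jiao26} attack \eqref{eq:wsr} by repeatedly replacing each logarithm with a lower bound $\phi(a)-\kappa b$. The constant price $\kappa$ allows the transmitters to be updated separately.

Khan \cite{Khan26} determined the best bound of this form and named it the interference-conjugate transform (ICT). The main result there is a tightness theorem \cite[Thm.~2]{Khan26}, which rests on a closed-form identity \cite[Thm.~1]{Khan26}. Its proof, the only one we know of, is a short exercise in convex analysis. We show that the analysis can be dispensed with: \emph{both theorems follow from the AM--GM inequality for two numbers and from $\log t\le t-1$.}

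\subsection{Contributions}
\begin{itemize}
\item \textbf{The transform in one line (Theorem~\ref{thm:ict}).} The chain \eqref{eq:chain} proves the ICT bound for all admissible $a$, $b$ and $\kappa$, zero signal and zero price included. The optimal price and its uniqueness are read off the same chain.
\item \textbf{Tightness by substitution (Theorem~\ref{thm:tight}).} We recover the tightness theorem at full strength, with no regularity assumption on $\phi$ and no use of any property of the ICT beyond its definition.
\item \textbf{Two by-products (Corollary~\ref{cor:fp} and Theorem~\ref{thm:mimo}).} The ICT is a partial maximum of the FP surrogate, and both theorems hold for multi-stream users. Neither fact is needed for the main proof.
\end{itemize}

\subsection{Related Work, Organization and Notation}
The statements of Theorems~\ref{thm:ict} and \ref{thm:tight} are due to Khan \cite{Khan26}, and the optimal price is the interference price of \cite{Huang06}. Our two inequalities are those behind the Lagrangian dual transform (LDT) and the quadratic transform (QT) of Shen and Yu \cite{ShenYuI,ShenYuII}. The root $\rhof$ in \eqref{eq:def} already occurs as the block-coordinate update of the LDT variable in Guo \emph{et al.} \cite[eq.~(11)]{Guo20}; see also \cite{Zhang23}. What we add is the observation that these ingredients suffice to prove the ICT theorems, together with the geometric-mean form of the argument. Earlier work on the matrix case is discussed in Section~\ref{sec:mimo}.

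Section~\ref{sec:prelim} fixes the definitions, Section~\ref{sec:ict} contains the new proof, Section~\ref{sec:mimo} treats multi-stream users, and Section~\ref{sec:concl} concludes. Logarithms are natural. The symbol $\preceq$ denotes the semidefinite order, $\dagger$ the pseudo-inverse and $\|\cdot\|$ the Frobenius norm. Scalar functions act on Hermitian matrices through their eigenvalues.

\section{Preliminaries}
\label{sec:prelim}
\subsection{Problem Formulation}
Given a price $\kappa\ge0$, call a function $\phi:[0,\infty)\to\R$ \emph{valid} if
\begin{equation}
\phi(a)-\kappa b\le\log(1+a/b)\quad\text{for all }a\ge0,\ b>0.
\label{eq:valid}
\end{equation}
We seek the largest valid $\phi$, and the prices for which equality can hold at a given anchor $(a_0,b_0)$. Following \cite{Khan26}, define for $u\ge0$
\begin{equation}
\begin{aligned}
\rhof(u)&=\tfrac12\big(u+\sqrt{u^2+4u}\big),\\
\Om(u)&=\log\big(1+\rhof(u)\big)+\frac{\rhof(u)}{1+\rhof(u)},
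\end{aligned}
\label{eq:def}
\end{equation}
and let $\kappa^\star(a,b)=a/(b(a+b))$. By the quadratic formula, $\rho=\rhof(u)$ is the only non-negative solution of
\begin{equation}
\rho^2=(1+\rho)\,u.
\label{eq:quad}
\end{equation}

\subsection{The Two Inequalities}
We use the AM--GM inequality $r+s\ge2\sqrt{rs}$ for $r,s\ge0$, and the bound $\log t\le t-1$ for $t>0$, which is strict unless $t=1$.

\section{The Interference-Conjugate Transform}
\label{sec:ict}
\subsection{The Transform}
\begin{theorem}[The ICT identity]
\label{thm:ict}
For all $a\ge0$, $b>0$ and $\kappa\ge0$,
\begin{equation}
\Om(\kappa a)-\kappa b\le\log(1+a/b),
\label{eq:ict}
\end{equation}
with equality if and only if $\kappa=\kappa^\star(a,b)$. Thus $\log(1+a/b)=\max_{\kappa\ge0}[\Om(\kappa a)-\kappa b]$, and $\kappa^\star$ is the unique maximizer.
\end{theorem}
\begin{IEEEproof}
Put $\rho=\rhof(\kappa a)$, $r=a/b$ and $s=(1+\rho)\kappa b$. By \eqref{eq:quad}, $rs=\rho^2$, so AM--GM gives $(1+r)(1+s)\ge(1+\rho)^2$. Hence
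\begin{equation}
\log\frac{1+\rho}{1+r}\le\frac{1+\rho}{1+r}-1\le\frac{1+s}{1+\rho}-1=\kappa b-\frac{\rho}{1+\rho},
\label{eq:chain}
\end{equation}
which is \eqref{eq:ict}. If the two ends are equal, the first step forces $\rho=r$. Both ends are then zero, so $\kappa b=r/(1+r)$, that is, $\kappa=\kappa^\star$. Conversely, $\kappa b=r/(1+r)$ gives $r^2=(1+r)\kappa a$, so $\rho=r$ by \eqref{eq:quad} and both ends are zero.
\end{IEEEproof}

\subsection{Tightness}
\begin{theorem}[Tightness of the ICT]
\label{thm:tight}
Let $\kappa\ge0$ and let $\phi$ satisfy \eqref{eq:valid}.
(i) For every $a\ge0$, $\phi(a)\le\Om(\kappa a)$.
(ii) If \eqref{eq:valid} is an equality at some $a_0>0$, $b_0>0$, then $\kappa=\kappa^\star(a_0,b_0)$ and $\phi(a_0)=\Om(\kappa a_0)$.
\end{theorem}
\begin{IEEEproof}
(i) If $\kappa a>0$, take $b=a/\rho$ with $\rho=\rhof(\kappa a)>0$. Then $\kappa b=\rho/(1+\rho)$ by \eqref{eq:quad}, and \eqref{eq:valid} reads $\phi(a)\le\Om(\kappa a)$. If $\kappa=0$, let $b\to\infty$ in \eqref{eq:valid}; if $a=0$, let $b\to0$. Either way, $\phi(a)\le0=\Om(0)$.

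(ii) By (i) and \eqref{eq:ict},
\[
\phi(a_0)-\kappa b_0\le\Om(\kappa a_0)-\kappa b_0\le\log(1+a_0/b_0).
\]
The ends are equal, so both steps are equalities. The first gives $\phi(a_0)=\Om(\kappa a_0)$, and the second gives $\kappa=\kappa^\star(a_0,b_0)$ by Theorem~\ref{thm:ict}.
\end{IEEEproof}

This completes the proof of the main result of \cite{Khan26}: the function $\Om(\kappa\,\cdot)$ is valid, it dominates every valid function, and contact with the rate determines the price. The rest of the paper is commentary and extension.

\subsection{Derivation and Relation to Existing Proofs}
\emph{Origin of the closed form.} The formula \eqref{eq:def} need not be known in advance. If $\rho\ge0$ is left free, the chain \eqref{eq:chain} holds whenever $rs\ge\rho^2$, that is, whenever $\rho^2\le(1+\rho)\kappa a$. The resulting bound $\log(1+\rho)+\rho/(1+\rho)-\kappa b$ increases with $\rho$. One therefore takes the largest admissible $\rho$, which is $\rhof(\kappa a)$.

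\emph{Comparison with \cite{Khan26}.} That proof studies $b\mapsto\log(1+a/b)+\kappa b$ for $a,\kappa>0$. It computes the second derivative to get strict convexity, examines both ends of the half-line to get a minimizer, and solves the first-order condition. The values $a=0$ and $\kappa=0$ are then checked separately. Uniqueness of the price is referred to a further proposition, in which the envelope theorem yields the strict concavity of $\Om$. That last detour could be avoided within the original approach, but the minimization is its core.

The chain \eqref{eq:chain} replaces all of these steps. It never divides by $a$ or $\kappa$, so the bound and its equality case need no case distinction, and uniqueness holds at $a=0$ as well. Part (i) of Theorem~\ref{thm:tight} no longer depends on Theorem~\ref{thm:ict}, because it needs one test value of $b$ and not the value of an infimum. The sandwich in part (ii) is the same as in \cite{Khan26}.

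\emph{Relation to FP.} For $\gamma\ge0$ and $y\in\R$, the LDT and the QT \cite{ShenYuI,ShenYuII} give, in turn,
\begin{align}
\log(1+a/b)&\ge\log(1+\gamma)-\gamma+\frac{(1+\gamma)a}{a+b}\ge L(\gamma,y),\label{eq:fp}\\
L(\gamma,y)&=\log(1+\gamma)-\gamma\nonumber\\
&\quad+2y\sqrt{(1+\gamma)a}-y^2(a+b).\nonumber
\end{align}
The two steps of \eqref{eq:chain} are the two steps of \eqref{eq:fp} at $(\gamma,y)=(\rho,\sqrt\kappa)$. This choice of $\gamma$ is the best one.

\begin{corollary}[ICT as a partial maximum of FP]
\label{cor:fp}
For $a,\kappa\ge0$ and $b>0$, $\Om(\kappa a)-\kappa b=\max_{\gamma\ge0}L(\gamma,\sqrt\kappa)$.
\end{corollary}
\begin{IEEEproof}
For fixed $\gamma$, the quantity $L(\gamma,\sqrt\kappa)+\kappa b$ depends only on $a$ and is valid by \eqref{eq:fp}. It is therefore at most $\Om(\kappa a)$ by Theorem~\ref{thm:tight}(i). At $\gamma=\rho=\rhof(\kappa a)$ it equals $\log(1+\rho)+\rho-\rho^2/(1+\rho)=\Om(\kappa a)$ by \eqref{eq:quad}.
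\end{IEEEproof}
Composing the LDT with the QT thus loses nothing in itself. The FP surrogate falls short of the ICT only because it freezes $\gamma$ at the anchor.

\section{Multi-Stream Users}
\label{sec:mimo}
\subsection{Problem Formulation}
A user with $D$ streams and $N$ receive antennas has an effective channel $\m A\in\C^{N\times D}$ and an interference-plus-noise covariance $\m B\succ0$. Its rate is
\[
f(\m A,\m B)=\log\det(\m I+\m R),\qquad \m R=\m A^H\m B^{-1}\m A.
\]
The price is now an $N\times N$ matrix $\m K\succeq0$, and we set
\[
\m K^\star(\m A,\m B)=\m B^{-1}\m A(\m I+\m R)^{-1}\m A^H\m B^{-1}.
\]
The case $D=1$ is treated in \cite{Khan26}. The case $D>1$ is left open there, because the stationarity condition in $\m B$ becomes an equation of Riccati type.

\subsection{Proposed Approach}
Our argument never forms that condition. It carries over once AM--GM is replaced by the fact that an orthogonal projection does not increase norms.

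\begin{theorem}[Multi-stream ICT]
\label{thm:mimo}
Let $\m K\succeq0$.
(i) For all $\m A$ and all $\m B\succ0$,
\begin{equation}
\tr\Om(\m A^H\m K\m A)-\tr(\m K\m B)\le f(\m A,\m B),
\label{eq:mimo}
\end{equation}
with equality if and only if $\m K=\m K^\star(\m A,\m B)$.
(ii) If a real-valued $\phi$ satisfies $\phi(\m A)-\tr(\m K\m B)\le f(\m A,\m B)$ for all $\m A$ and all $\m B\succ0$, then $\phi(\m A)\le\tr\Om(\m A^H\m K\m A)$ for all $\m A$.
(iii) If the hypothesis of (ii) holds with equality at $(\m A_0,\m B_0)$, then $\m K=\m K^\star(\m A_0,\m B_0)$ and $\phi(\m A_0)=\tr\Om(\m A_0^H\m K\m A_0)$.
\end{theorem}

The proof is given in the Appendix, and its two steps correspond to the matrix LDT and QT of \cite{ShenMFP19}. Minimizing $f+\tr(\m K\m B)$ over $\m B$ is the Lagrangian form of the worst-case noise problem under a trace constraint \cite{JorswieckBoche04}. Chen and You \cite{ChenYou13}, building on \cite{Yu06}, used this Lagrangian for sum-rate maximization, with the price $\m K^\star$ and an explicit joint saddle point in the signal and interference covariances. We therefore claim no priority for the price or for the value of the minimum. The purpose of Theorem~\ref{thm:mimo} is to show that the same elementary argument answers the question raised in \cite{Khan26}, with no rank assumption on $\m A$ or $\m K$.

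\section{Conclusion}
\label{sec:concl}
We have derived the ICT identity and the tightness theorem from the AM--GM inequality and $\log t\le t-1$. One chain of inequalities gives the bound and the forced price, and one substitution gives maximality. The same reasoning places the ICT within closed-form FP and yields the tightest interference-affine bound on the $\log\det$ rate. Our results concern the surrogate only: we have not revisited the algorithms and simulations of \cite{Khan26}, nor evaluated the multi-stream bound numerically.

\appendix[Proof of Theorem~\ref{thm:mimo}]
Let $\m U=\m A^H\m K\m A$, $\m P=\rhof(\m U)$ and $\m W=\m I+\m P$. These matrices commute, and \eqref{eq:def} and \eqref{eq:quad} give
\[
\m U=\m P^2\m W^{-1},\qquad \tr\Om(\m U)=\log\det\m W+\tr(\m P\m W^{-1}).
\]

\emph{Part (i).} Put $\m Y=\m K\m A(\m U^\dagger)^{1/2}$. Then $\m A^H\m Y=\m U^{1/2}=\m P\m W^{-1/2}$. Also $\m Y\m Y^H=\m K^{1/2}\boldsymbol\Pi\m K^{1/2}\preceq\m K$, where $\boldsymbol\Pi$ is the orthogonal projector onto the range of $\m K^{1/2}\m A$. Define
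\[
\m F=\begin{bmatrix}\m I\\ \m B^{-1/2}\m A\end{bmatrix},\qquad
\m G=\begin{bmatrix}\m W^{-1/2}\\ \m B^{1/2}\m Y\end{bmatrix},
\]
so that $\m F^H\m F=\m I+\m R$ and $\m F^H\m G=(\m I+\m P)\m W^{-1/2}=\m W^{1/2}$. The orthogonal projection of $\m G$ onto the range of $\m F$ is $\hat{\m G}=\m F(\m I+\m R)^{-1}\m W^{1/2}$. Its Gram matrix is
\[
\m E=\hat{\m G}^H\hat{\m G}=\m W^{1/2}(\m I+\m R)^{-1}\m W^{1/2}\succ0.
\]
Applying $\log t\le t-1$ to the eigenvalues of $\m E$, then $\|\hat{\m G}\|\le\|\m G\|$, and then $\m Y\m Y^H\preceq\m K$, we obtain
\begin{align*}
\log\det\m W-f(\m A,\m B)&=\log\det\m E\le\|\hat{\m G}\|^2-D\\
&\le\tr\m W^{-1}+\tr(\m Y\m Y^H\m B)-D\\
&\le\tr(\m K\m B)-\tr(\m P\m W^{-1}),
\end{align*}
which is \eqref{eq:mimo}.

Suppose that equality holds. The first inequality gives $\m E=\m I$, so $\m W=\m I+\m R$. The second gives $\m G=\hat{\m G}=\m F\m W^{-1/2}$, whose lower block yields $\m Y=\m B^{-1}\m A\m W^{-1/2}$. Since $\m B\succ0$, the third gives $\m K=\m Y\m Y^H=\m K^\star$. Conversely, if $\m K=\m K^\star$, then $\m U=\m R^2(\m I+\m R)^{-1}$, so $\m P=\m R$ by \eqref{eq:quad}. Moreover $\tr(\m K\m B)=\tr(\m R(\m I+\m R)^{-1})$, so both ends of the chain vanish.

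\emph{Part (ii).} For $\epsilon>0$, let $\m P_\epsilon=\m P+\epsilon\m I$, $\m C=\m A\m P_\epsilon^{-1/2}$ and $\m B=\m C\m C^H+\epsilon\m I$. The eigenvalues of $\m C^H\m B^{-1}\m C$ have the form $\sigma^2/(\sigma^2+\epsilon)<1$, so $\m A^H\m B^{-1}\m A\preceq\m P_\epsilon$. Furthermore,
\[
\tr(\m K\m B)=\tr(\m U\m P_\epsilon^{-1})+\epsilon\tr\m K\le\tr(\m P\m W^{-1})+\epsilon\tr\m K.
\]
The hypothesis at this $\m B$ therefore gives
\[
\phi(\m A)\le\log\det(\m W+\epsilon\m I)+\tr(\m P\m W^{-1})+\epsilon\tr\m K,
\]
and the right side tends to $\tr\Om(\m U)$ as $\epsilon\to0$.

\emph{Part (iii).} By (ii) and (i), $\tr\Om(\m A_0^H\m K\m A_0)-\tr(\m K\m B_0)$ lies between $\phi(\m A_0)-\tr(\m K\m B_0)$ and $f(\m A_0,\m B_0)$. These two are equal, so all three are, and the equality case of (i) gives the price. \hfill\IEEEQED

\end{document}
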